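\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ep}{\mathbf e_p}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Products of Differences and Trilinear Sums]{Products of Differences and Trilinear Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every set $\cA\subseteq\F_p$ of cardinality $A$, we show that the equation
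$(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8)$ has
$A^8/p+O(A^6\log(2\min\{A,p/A\}))$ solutions in $\cA$. The error term is of the right order for every $A\ge2$. In trilinear exponential sums over sets of sizes $X,Y,Z$, the known reduction to this equation saves at best the factor $(p/XYZ)^{1/8}$. By a different reduction we raise the exponent to $1/6$. For weights depending on pairs of variables we also find the exact range in which there is cancellation, and show that the exponent cannot exceed $1/4$. We deduce new bounds for exponential sums over small multiplicative subgroups and with trinomials.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $\F_p$ is the field of residues modulo $p$, and $\ep(u)=\exp(2\pi iu/p)$. To sets $\cX,\cY,\cZ\subseteq\F_p$ of cardinalities $X,Y,Z$ we attach the trilinear sums
\begin{equation}\label{eq:S}
S(\cX,\cY,\cZ;\alpha,\beta,\gamma)=\sum_{x\in\cX}\sum_{y\in\cY}\sum_{z\in\cZ}\alpha_x\beta_y\gamma_z\,\ep(xyz)
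\end{equation}
and
\begin{equation}\label{eq:T}
T(\cX,\cY,\cZ;\rho,\sigma,\tau)=\sum_{x\in\cX}\sum_{y\in\cY}\sum_{z\in\cZ}\rho_{x,y}\sigma_{x,z}\tau_{y,z}\,\ep(xyz),
\end{equation}
in which all weights are complex numbers of modulus at most $1$. We abbreviate them to $S$ and $T$. The three sets play the same role, and in this section we order them so that $X\ge Y\ge Z$.

The first explicit estimates for $S$ beyond the bilinear bound are due to Bourgain and Garaev~\cite{BouGar}. Bourgain~\cite{Bou} obtained a small power saving whenever $XYZ\ge p^{1+\varepsilon}$ and $Z\ge p^\varepsilon$. For subsets of $\F_p^*$, Petridis and Shparlinski~\cite[Theorem~1.1]{PetShp} proved
\begin{equation}\label{eq:PS}
S=O\big(p^{1/4}X^{3/4}Y^{3/4}Z^{7/8}\big).
\end{equation}

The sums $T$ first appear in~\cite{PetShp}, where they are estimated through the number $D^\times(\cA)$ of solutions to
\[
(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8),\qquad a_1,\dots,a_8\in\cA.
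\]
The later papers~\cite{Mac,MPSS,Shkr2} take the same route. For small sets $\cA$ of cardinality $A$, the bound $D^\times(\cA)=O(A^{13/2})$ coming from~\cite{AYMRS} was sharpened by Shkredov~\cite{Shkr2}. Macourt, Petridis, Shkredov and Shparlinski~\cite[Theorems~4.3 and~6.1]{MPSS} then showed that
\begin{equation}\label{eq:MPSS-D}
D^\times(\cA)\le A^{84/13}p^{o(1)},\qquad A\le p^{1/2},
\end{equation}
and deduced that
\begin{equation}\label{eq:MPSS-T}
|T|\le\big(p^{1/8}X^{7/8}(YZ)^{47/52}+XYZ^{3/4}\big)p^{o(1)},\qquad Y,Z\le p^{1/2}.
\end{equation}

Recently Lewko~\cite{Lew} and, independently, Miao and Xie~\cite{MiaoXie} established the Szemer\'edi--Trotter theorem over $\F_p$, and Pham, Shen, Tran and Xue~\cite{PSTX} obtained analogues of the Guth--Katz theorem on distinct distances. With these tools, arguments known over the reals~\cite{RN,RNR} give $D^\times(\cA)=O(A^8/p+A^6\log(2A))$, and we regard this upper bound as known. It replaces the first term of~\eqref{eq:MPSS-T} by
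\begin{equation}\label{eq:limit}
p^{1/8}(XYZ)^{7/8}.
\end{equation}
As $D^\times(\cA)\ge A^6$, no further progress on $D^\times(\cA)$ can improve~\eqref{eq:limit}.

We first replace these upper bounds on $D^\times(\cA)$ by the asymptotic formula
\[
D^\times(\cA)=\frac{A^8}{p}+O\big(A^6\log(2\min\{A,p/A\})\big).
\]
It holds for all sets, and its error term is attained for every $2\le A\le p$, see Theorem~\ref{thm:D}. This is a fairly direct consequence of the incidence theorem.

Our main result passes the limit~\eqref{eq:limit}. In Theorem~\ref{thm:T} we prove, in particular, that
\begin{equation}\label{eq:main}
T=O\big(p^{1/6}(XYZ)^{5/6}(\log 2Z)^{1/6}+XYZ^{1/2}\big),\qquad YZ\le p.
\end{equation}
For the sums $S$ over subsets of $\F_p^*$, the first term alone is an upper bound, with no condition on the sizes, see Theorem~\ref{thm:S}. The proof does not involve $D^\times(\cA)$. We view the sum over $y$ and $z$ as a bilinear form depending on $x$, and bound the sixth moment of its norm by the number of collinear triples in $\cY\times\cZ$. The closest earlier result is Shkredov's bound~\cite{Shkr1} for sums over a multiplicative subgroup, proved by the eigenvalue method. It is the case of Theorem~\ref{thm:S} in which the weights are constant and the sets are cosets of that subgroup. Estimating a largest singular value by the trace of a cube, with the main term removed, is also a step in the work of Guth and Maynard~\cite{GM} on Dirichlet polynomials.

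We also show that $T=o(XYZ)$ holds uniformly in the sets and weights if and only if $XYZ/p\to\infty$ and $Z\to\infty$, see Corollary~\ref{cor:range}. For $X=Y=Z$ the bound~\eqref{eq:MPSS-T} needs $X\ge p^{13/33+\varepsilon}$, while the exact condition is $X/p^{1/3}\to\infty$. We do not determine the optimal rate of cancellation: \eqref{eq:main} saves essentially $(p/XYZ)^{1/6}$, and Theorem~\ref{thm:lower} shows that in general one cannot save more than $(p/XYZ)^{1/4}$.

Applications to sums over subgroups, to trinomials and to the set $(\cA-\cA)(\cA-\cA)$ are given in Section~\ref{sec:app}.

\section{Notation}

We write $U\ll V$, $V\gg U$ or $U=O(V)$ if $|U|\le cV$ for an absolute constant $c$. Subsets of $\F_p$ are denoted by calligraphic letters and their cardinalities by the matching roman letters. The sets in our statements are nonempty.

For a complex matrix $M$, we write $M^*$ for its conjugate transpose and $\|M\|$ for its Euclidean operator norm. In connection with the sums~\eqref{eq:S} and~\eqref{eq:T} we put
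\[
\delta=\frac{p}{XYZ}.
\]

\section{Some combinatorial quantities}\label{sec:comb}

In Sections~\ref{sec:comb}--\ref{sec:sums} we consider sets $\cY,\cZ\subseteq\F_p$ with $Y\ge Z$, and we put $N=YZ$. For $\lambda\in\F_p^*$, let $\fL_\lambda$ be the family of the $p$ lines $z=\lambda y+\mu$, $\mu\in\F_p$, in the $(y,z)$-plane. Let $\fL$ be the union of these families. We use the following quantities.
\begin{itemize}
\item For $\ell\in\fL$, we let $\iota(\ell)=|\ell\cap(\cY\times\cZ)|$ and $\Delta(\ell)=\iota(\ell)-N/p$.
\item For $\lambda\in\F_p^*$, we let $r(\lambda)$ be the number of solutions to
\[
z-z'=\lambda(y-y')\ne0,\qquad y,y'\in\cY,\ z,z'\in\cZ.
\]
\item $\widetilde D^\times(\cY,\cZ)$ is the number of solutions to
\[
(y_1-y_2)(z_1-z_2)=(y_3-y_4)(z_3-z_4)\ne0,\qquad y_i\in\cY,\ z_i\in\cZ.
\]
\item $C(\cY,\cZ)$ is the number of ordered triples of distinct points of $\cY\times\cZ$ lying on a common line of $\fL$.
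\end{itemize}

We have $\iota(\ell)\le Z$ and $|\Delta(\ell)|\le Z$. The lines of $\fL_\lambda$ partition the plane, so $\Delta(\ell)$ sums to zero over $\fL_\lambda$, and
\begin{equation}\label{eq:r}
r(\lambda)=\sum_{\ell\in\fL_\lambda}\iota(\ell)(\iota(\ell)-1)=\frac{N^2}{p}-N+\sum_{\ell\in\fL_\lambda}\Delta(\ell)^2.
\end{equation}
With $N_0=Y(Y-1)Z(Z-1)$ we also have
\begin{equation}\label{eq:rmoments}
\sum_{\lambda\in\F_p^*}r(\lambda)=N_0,\qquad \sum_{\lambda\in\F_p^*}r(\lambda)^2=\widetilde D^\times(\cY,\cZ).
\end{equation}
Since $N_0\le N^2(1-1/p)$, summing~\eqref{eq:r} over $\lambda$ gives the familiar bound
\begin{equation}\label{eq:var}
\sum_{\ell\in\fL}\Delta(\ell)^2\le pN.
\end{equation}

Our geometric input is the prime field case of~\cite[Theorem~1]{Lew}, see also~\cite[Theorem~1.1]{MiaoXie}.

\begin{lemma}\label{lem:ST}
The number of incidences between $m$ distinct points and $n$ distinct lines in $\F_p^2$ is at most $3(mn)^{2/3}+m+n+mn/p$.
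\end{lemma}

To treat small and large sets together, for $\ell\in\fL$ we define
\[
w(\ell)=\begin{cases}
|\Delta(\ell)|&\text{if }N>p,\\
\iota(\ell)&\text{if }N\le p\text{ and }\iota(\ell)\ge2,\\
0&\text{otherwise.}
\end{cases}
\]
In all cases
\begin{equation}\label{eq:w}
w(\ell)\le Z\qquad\text{and}\qquad\sum_{\ell\in\fL_\lambda}w(\ell)\le2N.
\end{equation}

\begin{lemma}\label{lem:rich}
For every $t>0$ there are $O(N^2/t^3)$ lines $\ell\in\fL$ with $w(\ell)\ge t$.
\end{lemma}

\begin{proof}
Let $n$ be the number of these lines. We may assume that $t\le Z$, so that $t^2\le N$.

Suppose that $t\ge4\max\{1,N/p\}$. As $\Delta(\ell)\ge-N/p>-t$, each of the lines has $\iota(\ell)\ge t$. Lemma~\ref{lem:ST} gives
\[
tn\le3(Nn)^{2/3}+N+tn/2,
\]
and hence $n\ll N^2/t^3+N/t\ll N^2/t^3$.

Now suppose that $t<4\max\{1,N/p\}$. If $N\le p$, each of the lines contains two points of $\cY\times\cZ$, so $n\le N^2\ll N^2/t^3$. If $N>p$, then~\eqref{eq:var} gives $n\le pN/t^2\le4N^2/t^3$.
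\end{proof}

\section{An asymptotic formula for $D^\times(\cA)$}

We begin by showing that $r(\lambda)$ is close to $N^2/p$ for most slopes. Separating poor and rich lines in sums of this kind is standard, see for instance~\cite{LewBil}. Zhi~\cite{Zhi} also combines Lemma~\ref{lem:ST} with a centred second moment over directions.

\begin{lemma}\label{lem:slopes}
For any $\cR\subseteq\F_p^*$ we have
\[
\sum_{\lambda\in\cR}\big|r(\lambda)-N^2/p\big|\ll N^{3/2}R^{1/2}.
\]
\end{lemma}

\begin{proof}
We use the first expression in~\eqref{eq:r} if $N\le p$ and the second if $N>p$. This gives
\[
\big|r(\lambda)-N^2/p\big|\le\min\{N,N^2/p\}+\sum_{\ell\in\fL_\lambda}w(\ell)^2.
\]
The minimum is at most $N^{3/2}p^{-1/2}\le N^{3/2}R^{-1/2}$, so its contribution is admissible. For $t>0$, by~\eqref{eq:w} and Lemma~\ref{lem:rich},
\[
\sum_{\lambda\in\cR}\sum_{\ell\in\fL_\lambda}w(\ell)^2\ll tRN+\sum_{j\ge0}(2^jt)^2\frac{N^2}{(2^jt)^3}\ll tRN+\frac{N^2}{t}.
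\]
It remains to take $t=(N/R)^{1/2}$.
\end{proof}

By~\eqref{eq:rmoments}, the quantity
\[
V(\cY,\cZ)=\widetilde D^\times(\cY,\cZ)-\frac{N_0^2}{p-1}
\]
is the sum of the squared deviations of the numbers $r(\lambda)$ from their mean.

\begin{lemma}\label{lem:V}
We have $0\le V(\cY,\cZ)\ll N^3\log(2\min\{N,p^2/N\})$.
\end{lemma}

\begin{proof}
Arrange the numbers $|r(\lambda)-N^2/p|$ as $\eta_1\ge\dots\ge\eta_{p-1}$. The mean minimises the sum of squared deviations, so $0\le V(\cY,\cZ)\le\sum_j\eta_j^2$.

Lemma~\ref{lem:slopes} gives $\eta_j\ll N^{3/2}j^{-1/2}$. Moreover $\sum_j\eta_j\le2N^2$ by~\eqref{eq:rmoments}, and $\sum_j\eta_j\le2pN$ by~\eqref{eq:r} and~\eqref{eq:var}. With $J=\min\{N,p^2/N\}\ge1$, these two bounds say that $\sum_j\eta_j\le2N^{3/2}J^{1/2}$. Therefore
\[
\sum_j\eta_j^2\ll\sum_{j\le J}\frac{N^3}{j}+N^{3/2}J^{-1/2}\sum_{j>J}\eta_j\ll N^3\log(2J).\qedhere
\]
\end{proof}

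\begin{theorem}\label{thm:D}
For any $\cA\subseteq\F_p$ we have
\[
0\le D^\times(\cA)-\frac{A^8}{p}\ll A^6\log(2\min\{A,p/A\}).
\]
If $2\le A\le p$ and $\cA=\{1,\dots,A\}$, then also
\[
D^\times(\cA)-\frac{A^8}{p}\gg A^6\log(2\min\{A,p/A\}).
\]
\end{theorem}

\begin{proof}
Take $\cY=\cZ=\cA$ and write $V=V(\cA,\cA)$. The product $(a_1-a_2)(a_3-a_4)$ vanishes for exactly $\nu=2A^3-A^2$ quadruples. Thus $N_0=A^4-\nu$ and $D^\times(\cA)=\nu^2+\widetilde D^\times(\cA,\cA)$, which leads to the identity
\begin{equation}\label{eq:identity}
D^\times(\cA)-\frac{A^8}{p}=V+\frac{p}{p-1}\Big(\nu-\frac{A^4}{p}\Big)^2.
\end{equation}
Since $A^3-A^2\le\nu-A^4/p\le2A^3$, the first assertion follows from Lemma~\ref{lem:V}.

Now let $\cA=\{1,\dots,A\}$ with $A\ge2$. The last term of~\eqref{eq:identity} is at least $A^6/4$. Hence we may assume that $A\le p/2$, and it is enough to prove
\begin{equation}\label{eq:Vlower}
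V+2A^6\gg A^6\log\min\{A,p/A\}.
\end{equation}
We use the classical fact that for $L\ge1$ the equation $u_1u_2=u_3u_4$ has $\gg L^2\log(2L)$ solutions in positive integers $u_i\le L$. (Count the solutions $(ac,bd,ad,bc)$ with coprime $a,b\le L$ and with $c,d\le L/\max\{a,b\}$.)

Let $A\le p^{1/2}$. Each positive integer $u\le A/2$ is a difference of elements of $\cA$ in at least $A/2$ ways, so $\widetilde D^\times(\cA,\cA)\gg A^6\log A$. As $N_0^2/(p-1)\le2A^6$, we obtain~\eqref{eq:Vlower}.

Let $A>p^{1/2}$ and put $F(\xi)=\sum_{a\in\cA}\ep(a\xi)$. By the Parseval identity,
\[
s(\lambda):=\sum_{\ell\in\fL_\lambda}\Delta(\ell)^2=\frac1p\sum_{\xi\in\F_p^*}|F(\xi)|^2|F(\lambda\xi)|^2.
\]
By~\eqref{eq:r}, the functions $s$ and $r$ differ by a constant. Using~\eqref{eq:var}, we get
\[
V=\sum_{\lambda\in\F_p^*}s(\lambda)^2-\frac1{p-1}\Big(\sum_{\lambda\in\F_p^*}s(\lambda)\Big)^2
\ge\frac1{p^2}\sum_{\xi_1\xi_2=\xi_3\xi_4\ne0}\ \prod_{i=1}^4|F(\xi_i)|^2-2pA^4.
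\]
We have $|F(\xi)|\ge2A/\pi$ for $1\le\xi\le p/(2A)$, so the first term on the right is $\gg A^6\log(p/A)$. As $pA^4<A^6$, we again obtain~\eqref{eq:Vlower}.
\end{proof}

\section{Collinear triples and norms of matrices}

We first record what Lemma~\ref{lem:rich} says about collinear triples. The coefficient $1$ of the main term is needed later.

\begin{lemma}\label{lem:triples}
We have $C(\cY,\cZ)\le N^3/p+O(N^2\log2Z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rich}, each dyadic range of values of $w(\ell)$ contributes $O(N^2)$ to the sum of the cubes $w(\ell)^3$. Hence
\[
W:=\sum_{\ell\in\fL,\ w(\ell)>1}w(\ell)^3\ll N^2\log2Z.
\]
If $N\le p$, then $C(\cY,\cZ)\le W$. If $N>p$, then, since $\Delta(\ell)$ sums to zero,
\[
C(\cY,\cZ)\le\sum_{\ell\in\fL}\Big(\frac Np+\Delta(\ell)\Big)^3\le\frac{N^3}{p}+\Big(\frac{3N}{p}+1\Big)\sum_{\ell\in\fL}\Delta(\ell)^2+W.
\]
By~\eqref{eq:var}, the middle term is at most $4N^2$.
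\end{proof}

Given weights $\tau=(\tau_{y,z})$, for $x\in\F_p$ we define the $Y\times Z$ matrix
\[
M_x=\big(\tau_{y,z}\,\ep(xyz)\big)_{y\in\cY,\,z\in\cZ}.
\]
The next estimate is our main tool.

\begin{lemma}\label{lem:sixth}
Suppose that $|\tau_{y,z}|=1$ for all $y$ and $z$. Then $\|M_x\|^2\ge Y$ for every $x$, and
\[
\sum_{x\in\F_p}\big(\|M_x\|^2-Y\big)^3\le N^3+O(pN^2\log2Z).
\]
If $\tau$ is identically $1$, then the sum over $x\in\F_p^*$ is $O(pN^2\log2Z)$.
\end{lemma}

\begin{proof}
Let $I$ be the identity matrix of order $Z$. The Hermitian matrix $B_x=M_x^*M_x-YI$ has zero diagonal, and its other entries are
\[
B_x(z,z')=\sum_{y\in\cY}\overline{\tau_{y,z}}\,\tau_{y,z'}\,\ep(xy(z'-z)),\qquad z\ne z'.
\]
Its largest eigenvalue is $\|M_x\|^2-Y$, which is nonnegative because $\Tr B_x=0$. Every eigenvalue $\mu$ satisfies $\mu\ge-Y$, and thus $\mu^3+Y\mu^2\ge0$. Keeping only the largest eigenvalue, we see that
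\begin{equation}\label{eq:trace}
\big(\|M_x\|^2-Y\big)^3\le\Tr B_x^3+Y\Tr B_x^2.
\end{equation}

For $z\ne z'$, orthogonality gives $\sum_{x\in\F_p}|B_x(z,z')|^2=pY$. Therefore
\begin{equation}\label{eq:tr2}
Y\sum_{x\in\F_p}\Tr B_x^2\le pN^2.
\end{equation}

Next, $\Tr B_x^3$ is the sum of $B_x(z_1,z_2)B_x(z_2,z_3)B_x(z_3,z_1)$ over pairwise distinct $z_1,z_2,z_3\in\cZ$. We expand the three factors, calling their variables of summation $y_3$, $y_1$ and $y_2$, in this order. Each resulting term is a number of modulus $1$, independent of $x$, multiplied by $\ep(x\Phi)$, where
\[
\Phi=y_3(z_2-z_1)+y_1(z_3-z_2)+y_2(z_1-z_3)=-\det\begin{pmatrix}1&y_1&z_1\\1&y_2&z_2\\1&y_3&z_3\end{pmatrix}.
\]
Summation over $x\in\F_p$ leaves only the terms with $\Phi=0$, that is, those in which the three points $(y_i,z_i)$ are collinear. As the $z_i$ are distinct, these points are distinct, and their line either belongs to $\fL$ or has constant first coordinate. The second case accounts for at most $YZ^3\le N^2$ triples. Hence
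\begin{equation}\label{eq:tr3}
\sum_{x\in\F_p}\Tr B_x^3\le p\big(C(\cY,\cZ)+N^2\big).
\end{equation}
The first bound follows from~\eqref{eq:trace}--\eqref{eq:tr3} and Lemma~\ref{lem:triples}.

If $\tau$ is identically $1$, then $\|M_0\|^2=N$. The term $x=0$ then equals $(N-Y)^3\ge N^3-3pN^2$, and subtracting it gives the second bound.
\end{proof}

Because of the factor $\log2Z$, Lemma~\ref{lem:sixth} yields no cancellation when $XYZ$ is only slightly larger than $p$. In that range we use the eighth moment, from which the popular slopes can be removed.

\begin{lemma}\label{lem:eighth}
Suppose that $|\tau_{y,z}|\le1$ for all $y$ and $z$. For any $\cX\subseteq\F_p$ and $K\ge1$ we have
\[
\sum_{x\in\cX}\|M_x\|^8\ll XN^4\Big(\frac1Z+\frac1K\Big)+N^4+pN^3\log2K.
\]
\end{lemma}

\begin{proof}
Put $t_0=N+2N^2/p$. For $t\ge t_0$, let $\Sigma(t)$ be the sum of $r(\lambda)$ over the slopes with $r(\lambda)>t$. There are at most $\Sigma(t)/t$ such slopes, and each satisfies $r(\lambda)\le2(r(\lambda)-N^2/p)$. So Lemma~\ref{lem:slopes} gives $\Sigma(t)\ll N^{3/2}(\Sigma(t)/t)^{1/2}$, that is,
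\begin{equation}\label{eq:tail}
\Sigma(t)\ll N^3/t,\qquad t\ge t_0.
\end{equation}

Both $G_x=M_x^*M_x$ and $G'_x=M_xM_x^*$ have norm $\|M_x\|^2$. The Hilbert--Schmidt norm dominates the operator norm, so
\[
\|M_x\|^8\le\sum_{y,y'\in\cY}\ \sum_{z,z'\in\cZ}\big|G_x(z,z')G'_x(y,y')\big|^2.
\]
Each term is at most $N^2$. Call $(y,y',z,z')$ exceptional if $y=y'$, or $z=z'$, or its slope $\lambda=(z-z')/(y-y')$ satisfies $r(\lambda)>Kt_0$. By~\eqref{eq:tail}, there are $O(N^2/Z+N^2/K)$ exceptional quadruples. Summed over $x\in\cX$, they contribute $O(XN^4(1/Z+1/K))$.

For any other quadruple, of slope $\lambda$, we have
\[
G_x(z,z')G'_x(y,y')=\sum_{u\in\cY}\sum_{v\in\cZ}c_{u,v}\,\ep\big(x(y-y')(v-\lambda u)\big)
\]
with coefficients $|c_{u,v}|\le1$ independent of $x$. By orthogonality,
\[
\sum_{x\in\F_p}\big|G_x(z,z')G'_x(y,y')\big|^2\le p\sum_{\ell\in\fL_\lambda}\iota(\ell)^2=p\,(r(\lambda)+N).
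\]
There are $r(\lambda)$ quadruples of slope $\lambda$. Hence, by~\eqref{eq:rmoments} and~\eqref{eq:tail}, the non-exceptional quadruples contribute at most
\begin{align*}
p\sum_{\lambda:\ r(\lambda)\le Kt_0}r(\lambda)(r(\lambda)+N)
&\ll pt_0N^2+p\sum_{j\ge0:\ 2^j<K}2^jt_0\,\Sigma(2^jt_0)\\
&\ll N^4+pN^3\log2K.\qedhere
\end{align*}
\end{proof}

\section{New bounds on trilinear sums}\label{sec:sums}

For fixed $x$, the vectors $(\rho_{x,y})_{y\in\cY}$ and $(\sigma_{x,z})_{z\in\cZ}$ have Euclidean norms at most $Y^{1/2}$ and $Z^{1/2}$. Thus
\begin{equation}\label{eq:TM}
|T|\le N^{1/2}\sum_{x\in\cX}\|M_x\|.
\end{equation}

\begin{theorem}\label{thm:T}
For any sets $\cX,\cY,\cZ\subseteq\F_p$ with $Y\ge Z$ and any weights of modulus at most $1$, the sum~\eqref{eq:T} satisfies
\[
T\ll p^{1/6}(XYZ)^{5/6}(\log2Z)^{1/6}+XYZ^{1/2}+X^{5/6}YZ.
\]
The last term can be omitted in each of the following cases:
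\begin{itemize}
\item $YZ\le p$;
\item $0\notin\cX$ and $\tau$ is identically $1$.
\end{itemize}
\end{theorem}

\begin{proof}
The sum $T$ is a linear form in the numbers $\tau_{y,z}$, so $|T|$ attains its maximum at some $\tau$ with all $|\tau_{y,z}|=1$. We may therefore assume that Lemma~\ref{lem:sixth} applies. We have $\|M_x\|\le Y^{1/2}+(\|M_x\|^2-Y)^{1/2}$, so~\eqref{eq:TM} and the H\"older inequality give
\[
|T|\le XYZ^{1/2}+N^{1/2}X^{5/6}\Big(\sum_{x\in\cX}\big(\|M_x\|^2-Y\big)^3\Big)^{1/6}.
\]
By Lemma~\ref{lem:sixth}, the last sum is $O(N^3+pN^2\log2Z)$ in general, and it is $O(pN^2\log2Z)$ in the two listed cases.
\end{proof}

The condition $YZ\le p$ covers the whole range of~\eqref{eq:MPSS-T}. In this range the first term of Theorem~\ref{thm:T} is $XYZ(\delta\log2Z)^{1/6}$, whereas~\eqref{eq:limit} is $XYZ\delta^{1/8}$.

\begin{theorem}\label{thm:S}
For any sets $\cX,\cY,\cZ\subseteq\F_p^*$ and any weights of modulus at most $1$, the sum~\eqref{eq:S} satisfies
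\[
S\ll p^{1/6}(XYZ)^{5/6}\big(\log(2\min\{X,Y,Z\})\big)^{1/6}.
\]
\end{theorem}

\begin{proof}
By symmetry we may assume that $X\ge Y\ge Z$. Theorem~\ref{thm:T} with $\rho_{x,y}=\alpha_x\beta_y$, $\sigma_{x,z}=\gamma_z$ and $\tau_{y,z}=1$ gives
\[
S\ll XYZ\big((\delta\log2Z)^{1/6}+Z^{-1/2}\big).
\]
This suffices if $\delta\ge Z^{-3}$. Otherwise $\delta<1$ and $Z<\delta^{-1/3}$. Applying the classical bilinear bound $(pXY)^{1/2}$ for each $z\in\cZ$, we obtain
\[
|S|\le Z(pXY)^{1/2}=XYZ(\delta Z)^{1/2}\le XYZ\delta^{1/3}\le XYZ\delta^{1/6}.\qedhere
\]
\end{proof}

Up to the logarithm, \eqref{eq:PS} is the geometric mean of Theorem~\ref{thm:S} and the bilinear bound, taken with weights $3/4$ and $1/4$. For $X=Y=Z$ we replace $p^{1/4}X^{19/8}$ by $p^{1/6}X^{5/2}(\log2X)^{1/6}$. This gains a power of $p$ for $X\le p^{2/3-\varepsilon}$, while for $X\ge p^{2/3}$ the bilinear bound is at least as strong as both.

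When $\cZ$ has small multiplicative energy, the first bound of~\cite[Theorem~6.1]{MPSS} can be better than Theorem~\ref{thm:S}. Using Theorem~\ref{thm:D} instead of~\eqref{eq:MPSS-D} in its proof lowers the exponent of $Y$ there from $21/26$ to $3/4$.

We now consider sets for which $XYZ$ is close to $p$.

\begin{theorem}\label{thm:threshold}
Let $X\ge Y\ge Z$ and $XYZ\ge p$. For any weights of modulus at most $1$, the sum~\eqref{eq:T} satisfies
\[
T\ll XYZ\big(\delta\log(2/\delta)+Z^{-1}\big)^{1/8}.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:TM}, the H\"older inequality and Lemma~\ref{lem:eighth},
\[
\Big(\frac{|T|}{XN}\Big)^8\le\frac1{XN^4}\sum_{x\in\cX}\|M_x\|^8\ll\frac1Z+\frac1K+\frac1X+\delta\log2K.
\]
We take $K=1/\delta$.
\end{proof}

For integers $p\ge X\ge Y\ge Z\ge1$, let $\Theta_p(X,Y,Z)$ be the maximum of $|T|/(XYZ)$ over all sets of these cardinalities and all weights of modulus at most $1$.

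\begin{theorem}\label{thm:lower}
We have $\Theta_p(X,Y,Z)\gg Z^{-1/2}$. If $YZ\le p$, then also
\[
\Theta_p(X,Y,Z)\gg\min\{1,\delta^{1/4}\}.
\]
\end{theorem}

\begin{proof}
Take $\tau_{y,z}=1$. Given $\sigma$, we can choose $\rho$ so that
\[
T=\sum_{x\in\cX}T_x,\qquad T_x=\sum_{y\in\cY}\Big|\sum_{z\in\cZ}\sigma_{x,z}\,\ep(xyz)\Big|,
\]
and the weights $\sigma_{x,z}$ can be selected separately for each $x$. We use the Khintchine inequality: for independent uniform signs $\epsilon_b$ and complex numbers $c_b$, the expectation of $|\sum_b\epsilon_bc_b|$ is $\gg(\sum_b|c_b|^2)^{1/2}$. Taking the $\sigma_{x,z}$ to be independent signs, we find a choice with $T_x\gg YZ^{1/2}$. This proves the first bound.

Now let $N=YZ\le p$. Let $\cY$ and $\cZ$ consist of $Y$ and $Z$ consecutive integers from $[-Y/2,Y/2]$ and $[-Z/2,Z/2]$, respectively. Put $Q=\max\{1,\delta^{-1/2}\}$, so that $Q^2\le N$. Call a residue $x$ good if
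\[
\frac xp\equiv\frac aq+\vartheta\pmod1,\qquad-\frac1{2N}\le\vartheta<\frac1{2N},
\]
for some coprime integers $1\le a\le q\le Q$. There are $\gg Q^2$ such fractions $a/q$. They are at least $Q^{-2}\ge1/N$ apart modulo $1$, so the arcs around them are disjoint. Each arc contains at least $\lfloor p/N\rfloor\ge p/(2N)$ points $x/p$. Hence there are $\gg Q^2p/N\ge X$ good residues, and we can choose a set $\cX$ of cardinality $X$ with $\gg X$ good elements.

Fix a good $x\in\cX$. Take independent signs $\epsilon_b$, one for each residue $b$ modulo $q$, and put $\sigma_{x,z}=\epsilon_b$ for $z\equiv b\pmod q$. The inner sum in $T_x$ becomes $\sum_b\epsilon_bc_b(y)$, where
\[
c_b(y)=\exp(2\pi iaby/q)\sum_{z\in\cZ,\ z\equiv b\ (\mathrm{mod}\ q)}\exp(2\pi i\vartheta yz).
\]
Let $n_b$ be the number of terms in the last sum. Since $|\vartheta yz|\le1/8$, we have $|c_b(y)|\ge n_b/\sqrt2$. Also $\sum_bn_b^2\ge Z^2/q$ by the Cauchy inequality. So the expectation of $T_x$ is $\gg YZQ^{-1/2}$, and some choice of signs attains it. Summing over the good $x\in\cX$ gives $T\gg XYZQ^{-1/2}$, as required.
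\end{proof}

\begin{cor}\label{cor:range}
Along any sequence of primes $p$ and integers $p\ge X\ge Y\ge Z\ge1$, we have $\Theta_p(X,Y,Z)\to0$ if and only if $Z\to\infty$ and $XYZ/p\to\infty$.
\end{cor}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:threshold}. Conversely, suppose that $\Theta_p(X,Y,Z)\to0$. The first bound of Theorem~\ref{thm:lower} forces $Z\to\infty$. The second forces $\delta\to0$ along the terms with $YZ\le p$. For the remaining terms, $\delta<1/X\le1/Z$.
\end{proof}

To compare the bounds, take $X=Y=Z=\lfloor p^{1/2}\rfloor$ and ignore factors $p^{o(1)}$. Then~\eqref{eq:MPSS-T}, \eqref{eq:limit} and Theorem~\ref{thm:T} bound $|T|$ by
\[
p^{305/208}=p^{1.466\ldots},\qquad p^{23/16}=p^{1.4375},\qquad p^{17/12}=p^{1.416\ldots},
\]
respectively, and Theorem~\ref{thm:lower} gives examples with $|T|\gg p^{11/8}=p^{1.375}$. We have not been able to close the remaining gap. Any smaller exponent than $17/12$ here would improve the bound $p^{5/12+o(1)}$ of~\cite{Shkr1} for sums over subgroups of order about $p^{1/2}$.

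\section{Applications}\label{sec:app}

Let $\cH$ be a subgroup of $\F_p^*$ of order $H$, and let $T_k(\cH)$ be the number of solutions to $h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}$ in $\cH$. Following the scheme of~\cite{BouGar,DGGGST}, we combine a trilinear bound with these energies.

\begin{cor}\label{cor:Gauss}
For any $a\in\F_p^*$ and any integers $k,l\ge1$ we have
\[
\sum_{h\in\cH}\ep(ah)\ll H\Big(\frac{p\,T_k(\cH)T_l(\cH)\log2H}{H^{2k+2l+1}}\Big)^{1/(6kl)}.
\]
In particular, for $H<p^{1/2}$,
\begin{equation}\label{eq:Gauss}
\sum_{h\in\cH}\ep(ah)\ll p^{1/54}H^{49/54}(\log2H)^{1/18}.
\end{equation}
\end{cor}

\begin{proof}
Put $\varphi(u)=H^{-1}\sum_{h\in\cH}\ep(uh)$. Let $\mu_k$ be the distribution of the sum of $k$ independent uniform elements of $\cH$, and let $\kappa_k=\sum_x\mu_k(x)^2=T_k(\cH)/H^{2k}$. Since $\mu_k$ is invariant under multiplication by $\cH$, we have $\varphi(u)^k=\sum_x\mu_k(x)\varphi(ux)$. Using this identity twice, with the H\"older inequality in between, we obtain
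\[
|\varphi(a)|^{kl}\le\sum_{x\in\F_p}\mu_k(x)|\varphi(ax)|^l=\frac1H\sum_{x,y\in\F_p}\sum_{z\in a\cH}\alpha_x\mu_k(x)\mu_l(y)\,\ep(xyz)
\]
for some $\alpha_x$ of modulus $1$.

The terms with $xy=0$ contribute at most $\mu_k(0)+\mu_l(0)$. On $\F_p^*$, the function $\mu_k$ is the integral over $t>0$ of the indicator functions of the sets $\cX_t=\{x\in\F_p^*:\mu_k(x)>t\}$, and
\[
\int_0^\infty|\cX_t|^{5/6}\,dt\le\int_0^\infty\min\{t^{-1},\kappa_kt^{-2}\}^{5/6}\,dt\ll\kappa_k^{1/6}.
\]
We decompose $\mu_l$ in the same way and apply Theorem~\ref{thm:S}. This gives
\[
|\varphi(a)|^{kl}\ll\big(p\kappa_k\kappa_lH^{-1}\log2H\big)^{1/6}+\mu_k(0)+\mu_l(0).
\]
Since $\mu_k(0)\le\min\{H^{-1},\kappa_k^{1/2}\}$ and $p\kappa_l\ge1$, we have $\mu_k(0)^6\le\kappa_k/H\le p\kappa_k\kappa_l/H$. The same holds for $\mu_l(0)$, so the last two terms can be dropped. This proves the first bound.

For~\eqref{eq:Gauss} we take $k=l=3$ and use the estimate $T_3(\cH)\ll H^4\log2H$ for $H<p^{1/2}$, which is~\cite[Corollary~7]{MRSS}, see also~\cite[Lemma~4.3]{DGGGST}.
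\end{proof}

The case $k=l=1$ is the bound of~\cite{Shkr1}. The estimate~\eqref{eq:Gauss} is nontrivial for $H\ge p^{1/5+\varepsilon}$. For $p^{1/4}<H<p^{1/2}$ it gives $H^{1-1/54+o(1)}$, improving the bound $H^{1-31/2880+o(1)}$ of~\cite{DGGGST}.

Next, let $\chi$ be a multiplicative character of $\F_p^*$, let $\Psi(x)=ax^k+bx^l+cx^m$ with $a,b,c\in\F_p^*$, and put
\[
S_\chi(\Psi)=\sum_{x\in\F_p^*}\chi(x)\,\ep(\Psi(x)).
\]
We insert Theorem~\ref{thm:T} into the averaging argument of~\cite{MSS}.

\begin{cor}\label{cor:trinomial}
Let $d$, $e$ and $f$ be the greatest common divisors of $p-1$ with $k$, $l$ and $m$, respectively. Put $g=d/\gcd(d,f)$ and $h=e/\gcd(e,f)$. If $f\ge g\ge h$, then
\[
S_\chi(\Psi)\ll p\Big(\frac{f\log p}{gh}\Big)^{1/6}.
\]
\end{cor}

\begin{proof}
Let $\cG_d$ and $\cG_e$ be the subgroups of $\F_p^*$ of orders $d$ and $e$. For $y\in\cG_d$ and $z\in\cG_e$ we have $y^k=z^l=1$. Replacing $x$ by $xyz$ and averaging, we get
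\[
S_\chi(\Psi)=\frac1{de}\sum_{x\in\F_p^*}\sum_{y\in\cG_d}\sum_{z\in\cG_e}\chi(xy)\ep(bx^ly^l)\cdot\chi(z)\ep(ax^kz^k)\cdot\ep(cx^my^mz^m).
\]
On $\F_p^*$, $\cG_d$ and $\cG_e$, the map $u\mapsto u^m$ has kernels of orders $f$, $d/g$ and $e/h$. We partition each of the three groups into complete systems of coset representatives of the kernel. The triple sum then splits into $fde/(gh)$ sums of the form~\eqref{eq:T} in the variables $cx^m$, $y^m$ and $z^m$. In each of them
\[
X=(p-1)/f,\qquad Y=g,\qquad Z=h,
\]
and the second listed case of Theorem~\ref{thm:T} applies. As $\delta\le2f/(gh)$, we conclude that
\[
S_\chi(\Psi)\ll p\Big(\frac{f\log p}{gh}\Big)^{1/6}+ph^{-1/2}.
\]
Since $f\ge g$, the first term absorbs the second.
\end{proof}

Under the same hypotheses, \cite[Corollary~6.3]{MPSS} gives $p(f\log p/(gh))^{1/8}$ for $gh<p\log p$ and $p(f/p)^{1/8}$ for $gh\ge p\log p$. Corollary~\ref{cor:trinomial} improves both bounds whenever they are nontrivial.

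Finally, we return to products of differences.

\begin{cor}\label{cor:prod}
For any $\cA\subseteq\F_p$, the set $(\cA-\cA)(\cA-\cA)$ has $\gg\min\{p,A^2/\log2A\}$ elements, and it omits only $O(p^2A^{-2}\log(2p/A))$ elements of $\F_p$.
\end{cor}

\begin{proof}
Let $\nu(u)$ be the number of representations $u=(a_1-a_2)(a_3-a_4)$ with $a_i\in\cA$. By the Cauchy inequality, the support of $\nu$ has at least $A^8/D^\times(\cA)$ elements. Moreover, each $u$ outside the support contributes $A^8/p^2$ to
\[
\sum_{u\in\F_p}\Big(\nu(u)-\frac{A^4}{p}\Big)^2=D^\times(\cA)-\frac{A^8}{p}.
\]
Both assertions now follow from Theorem~\ref{thm:D}.
\end{proof}

The first assertion replaces the exponent $20/13$ of~\cite[Theorem~6.4]{MPSS} by $2$, which also follows from the distance estimates of~\cite{PSTX}. The second relies on the main term in Theorem~\ref{thm:D}. It shows that $(\cA-\cA)(\cA-\cA)$ contains all but $o(p)$ residues as soon as $A^2/(p\log p)\to\infty$.

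\end{document}
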